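# A subexponential bound for piercing partitions of discrete boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of disjoint sub-boxes of $[n]^d$ is $k$-piercing if every axis-parallel line meets at least $k$ of its members. Bucić, Lidický, Long and Wagner [J. Combin. Theory Ser. A 166 (2019)] proved that the smallest $k$-piercing partition has between $e^{\Omega(\sqrt d)}k$ and $15^{d/2}k$ parts. They asked whether, for large $k$, the coefficient of $k$ must be exponential in $d$, and whether $2^d$ boxes are needed even if the boxes do not have to cover $[n]^d$. We answer both questions in the negative: $\exp\big(O(d^{2/3}\log^{4/3}d)\big)\,k$ boxes suffice. The proof uses separated codes to fit $d$ families of slabs into one box.

## 1 Introduction

How many parts must a partition of a discrete box have if no part spans the box in any direction? The question comes from universal algebra (Kearnes and Kiss, 1999). Alon, Bohman, Holzman and Kleitman (2002) showed by a parity argument that the answer in dimension $d$ is $2^d$. Variants arose later in work on the Graham–Pollak problem for hypergraphs (Leader, Milićević and Tan, 2018).

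We study the variant in which every line has to cross many parts, and we settle two problems on it posed by Bucić, Lidický, Long and Wagner (2019). Our result is Theorem 5. We begin with the definitions and with what is known.

Let $X=X_1\times\dots\times X_d$ be a product of finite non-empty sets. A *box* in $X$ is a set $B=B_1\times\dots\times B_d$ with $\emptyset\ne B_i\subset X_i$ for all $i$. The sets $B_i$ are its *sides*, and $B$ is *proper* if $B_i\neq X_i$ for all $i$. An *$i$-line* is a subset of $X$ obtained by fixing all coordinates except the $i$th. A *packing* is a family of pairwise disjoint boxes, and a *partition* is a packing whose union is $X$. A packing is *$k$-piercing* if every line, in each of the $d$ directions, meets at least $k$ of its boxes.

For $k\ge2$, let $p(d,k)$ be the least size of a $k$-piercing partition of $[n]^d$, where $n$ may be as large as we wish. Let $p^*(d,k)$ be the corresponding minimum for packings, so that $p^*(d,k)\le p(d,k)$. A partition is $2$-piercing exactly when its boxes are proper. Hence the theorem of Alon et al. says that $p(d,2)=2^d$, and it gives $p(d,k)\ge 2^d$ for all $k\geq2$.

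A grid shows that $p(d,k)\le k^d$. Bucić et al. (2019) discovered that the dependence on $k$ is in fact linear. They proved that $p(d,k)\le15^{d/2}k$, together with a lower bound of the form $e^{\Omega(\sqrt d)}k$. Thus
$$C_d=\limsup_{k\to\infty}\frac{p(d,k)}{k}$$
lies between $e^{\Omega(\sqrt d)}$ and $15^{d/2}$. The following two questions are among the problems that close their paper.

1. Must $C_d$ be exponential in $d$?
2. Is $p^*(d,k)\ge2^d$? That is, does the bound of Alon et al. survive when the boxes are only required to be disjoint?

The planar problem is well understood through the work of Holzman (2019) and of Ackerman and Pinchasi (2020). In high dimension, all upper bounds that we know of are exponential, both for partitions and for packings.

We show that both questions have a negative answer. Indeed, $C_d$ and $p^*(d,k)/k$ are at most $\exp\big(O(d^{2/3}\log^{4/3}d)\big)$. Together with the lower bound, this shows that both quantities are of the form $\exp(d^{\Theta(1)})$. We do not determine the exponent of $d$, which is left between $1/2$ and $2/3$.

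Our plan comes from a paper on online bin packing by Kohayakawa, Miyazawa and Wakabayashi (2021). They show that large portions of many *homogeneous* packings of hypercubes, each of which would occupy a bin by itself, fit together in one bin. To do so, they index the hypercubes by words and attach a set of coordinates to each class of words. A random choice then ensures that, apart from a few bad words, words of different classes are *separated* in some coordinate. We follow this scheme, with one homogeneous packing for each direction. The new difficulty is that we may not lose a single line. For this reason, our sets of coordinates depend on the line, and they come from dominating sets in tournaments.

## 2 Notation and homogeneous packings

We write $[n]=\{1,\dots,n\}$, and logarithms are to the base $2$. For a statement $P$, the symbol $[P]$ stands for $1$ if $P$ holds and for $0$ otherwise. The next fact lets us choose the sets $X_i$ freely and forget about properness.

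**Fact 1.** *Let $k\ge2$ and let $\mathcal B$ be a $k$-piercing packing in $X=X_1\times\dots\times X_d$.*

*(i) For every $n\ge\max_i|X_i|$, there is a $k$-piercing packing of size $|\mathcal B|$ in $[n]^d$. It is a partition if $\mathcal B$ is one.*

*(ii) Every box in $\mathcal B$ is proper.*

*Proof.* For (i), fix surjections $[n]\to X_i$ and take the preimages of the boxes under the product map. This map sends each line onto a line. For (ii), a box with $B_i=X_i$ contains an $i$-line, and that line meets no other box. ∎

### 2.1 Homogeneous packings

A single direction is easy to deal with.

**Definition 2** (Homogeneous packings $\mathcal H_i$). For $i\in[d]$, the *homogeneous packing* $\mathcal H_i$ consists of the *slabs* $\{x\in X\colon x_i=u\}$, where $u\in X_i$.

Every $i$-line meets every slab of $\mathcal H_i$. However, $\mathcal H_i$ fills all of $X$, and it is of no use for the other directions. We shall keep a piece of each slab, in such a way that the pieces from all $d$ directions are disjoint.

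## 3 The central lemma and the main theorem

The construction may be described as a game in which the coordinates are the players. Each player chooses a letter, and the box containing the resulting point, if there is one, names a winner. We want each player to be able to win, whatever the others have chosen. A win is certified by a box, and we want few boxes in all.

It is easy to arrange this with a certificate that spends one bit on each opponent. Lemma 4 below says that about $d^{2/3}$ bits in total are enough.

**Definition 3** (Overlays). An *overlay* is a packing $\mathcal U$ in $X$, divided into classes $\mathcal U_1,\dots,\mathcal U_d$, such that the following hold for every $i$:

- each box of $\mathcal U_i$ is contained in a slab of $\mathcal H_i$;
- each $i$-line meets a box of $\mathcal U_i$.

The *residue* $r(\mathcal U)$ is the least number of boxes in a partition of $X\setminus\bigcup\mathcal U$.

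For integers $2\le g\le d$, put
$$\ell=\lceil\log g\rceil,\qquad q=\lceil d/g\rceil,\qquad M=2^{5g^2+10q\ell^2}.\tag{1}$$
Note that $1\le\ell\le g$ and $q\le2d/g$.

**Lemma 4** (Central lemma). *For all integers $2\le g\le d$, some product $X_1\times\dots\times X_d$ admits an overlay $\mathcal U$ with*
$$|\mathcal U|\le dM\qquad\text{and}\qquad r(\mathcal U)\le2^{(g+3)d}\,dM.$$

We prove Lemma 4 in Section 4. To obtain the main theorem from it, we cut each box of the overlay into $k$ slices.

**Theorem 5** (Main theorem). *There is an absolute constant $c$ such that the following hold with $f(d)=2^{\,c\,d^{2/3}\log^{4/3}d}$.*

*(i) For all $d\ge2$ and $k\ge2$, we have $p^*(d,k)\le f(d)\,k$. In particular, $p^*(d,k)<2^d$ if $k$ is fixed and $d$ is large.*

*(ii) For all $d\ge2$ and all $k\geq k_0(d)$, we have $p(d,k)\le f(d)\,k$. In particular, $C_d\le f(d)$.*

*(iii) For every $\varepsilon>0$, there are $K$ and $d_0$ such that $p(d,k)\le(1+\varepsilon)^dk$ whenever $d\ge d_0$ and $k\ge K^d$.*

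Since $p(d,k)\ge2^d$, an exponential lower bound on $k$ is necessary in (iii) when $\varepsilon<1$.

*Proof.* Let $\mathcal U$ be an overlay in $X$. Put $X_j'=X_j\times[k]$ and $X'=X_1'\times\dots\times X_d'$, and let $\pi\colon X'\to X$ be the projection. For $B\in\mathcal U_i$ and $a\in[k]$, let $B^{(a)}$ be the box with $i$th side $B_i\times\{a\}$ and with $j$th side $B_j\times[k]$ for every $j\ne i$. The boxes $B^{(1)},\dots,B^{(k)}$ partition $\pi^{-1}(B)$. Hence all the $B^{(a)}$ together form a packing of size $k|\mathcal U|$.

The image of an $i$-line of $X'$ is an $i$-line of $X$, which meets some $B\in\mathcal U_i$. The original line then meets each of $B^{(1)},\dots,B^{(k)}$. Thus our packing is $k$-piercing. It becomes a partition when we add the preimages of $r(\mathcal U)$ boxes that partition $X\setminus\bigcup\mathcal U$. By Fact 1,
$$p^*(d,k)\le k|\mathcal U|\qquad\text{and}\qquad p(d,k)\le k|\mathcal U|+r(\mathcal U).\tag{2}$$
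Lemma 4 now gives, for all $2\le g\le d$,
$$p^*(d,k)\le dMk\quad\text{for all }k\geq2,\qquad p(d,k)\le2dMk\quad\text{for all }k\ge2^{(g+3)d}.\tag{3}$$
Moreover, by (1),
$$\log(2dM)\le\log(2d)+5g^2+\frac{20\ell^2}{g}\,d.\tag{4}$$

For (i) and (ii), take $g=\lceil(d\log^2d)^{1/3}\rceil$. Then $2\le g\le d$ and $\ell\le2\log d$, so the right-hand side of (4) is $O(d^{2/3}\log^{4/3}d)$.

For (iii), fix $g$ so that $20\ell^2/g<\log(1+\varepsilon)$, and let $K=2^{g+3}$. For large $d$, the right-hand side of (4) is at most $d\log(1+\varepsilon)$, and (3) applies. ∎

For comparison, we record a lower bound that is valid for packings. It has the same form as the bound of Bucić et al. (2019), and we claim no novelty for it.

**Proposition 6.** *For all $d\ge1$ and $k\ge2$, we have $p^*(d,k)\ge e^{\sqrt d-2}\,k$.*

*Proof.* Let $d\ge2$ and consider a $k$-piercing packing with $m\ge2$ boxes. Any two of its boxes have disjoint sides in some coordinate. So there is a coordinate $j$ in which at least $\binom m2/d\ge m^2/(4d)$ pairs have disjoint sides.

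Choose $v\in X_j$ so that the number $z$ of boxes with $v\notin B_j$ is as large as possible. Each of the pairs above contains one of these $z$ boxes. Each box $B$ lies in at most $z$ of the pairs, because its partners all miss any given element of $B_j$. Hence $z^2\ge m^2/(4d)$.

The section $x_j=v$ is therefore a $k$-piercing packing in dimension $d-1$ with at most $m\big(1-1/(2\sqrt d)\big)$ boxes. It follows that $p^*(d,k)\ge e^{1/(2\sqrt d)}\,p^*(d-1,k)$. To finish, note that $p^*(1,k)=k$ and $\sum_{t=2}^d1/(2\sqrt t)\ge\sqrt d-2$. ∎

## 4 Proof of Lemma 4

Section 4.1 turns any $d$ codes into a packing. Section 4.2 identifies the property of the codes that makes this packing an overlay, and constructs small codes with that property. Section 4.3 bounds the residue and completes the proof.

### 4.1 Placing boxes according to codewords

**Definition 7** (Codes). A *code of direction $i$* is a non-empty finite set $L_i$, whose elements we call *words*. Each word $w\in L_i$ comes with

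- a set $\lambda(w)\subset[d]$, its *label*, and
- for each $j\ne i$, a family $R_j(w)$ of subsets of $[d]$, the labels that $w$ *permits* at $j$.

**Definition 8** (Separated words). Let $i\ne j$. Two words $w\in L_i$ and $w'\in L_j$ are *separated* if $R_t(w)\cap R_t(w')=\emptyset$ for some $t\in[d]\setminus\{i,j\}$.

Separated words will automatically give disjoint boxes. For the other pairs, one box has to give way to the other, and we decide which by a round of matching pennies. For distinct $i,j\in[d]$ and sets $A,B\subset[d]$, we say that $(i,A)$ *beats* $(j,B)$ if
$$[j\in A]+[i\in B]\equiv[i>j]\pmod 2.\tag{5}$$

**Fact 9.** *(i) For $i\ne j$, exactly one of $(i,A)$ and $(j,B)$ beats the other.*

*(ii) Let $S\subset[d]\setminus\{i\}$, and let a set $B_j\subset[d]$ be given for each $j\in S$. Then there is $A\subset S$ such that $(i,A)$ beats $(j,B_j)$ for every $j\in S$.*

*Proof.* Exchanging the two pairs preserves the left-hand side of (5) and changes the right-hand side. This gives (i). In (ii), the condition for $j$ prescribes only whether $j\in A$. ∎

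Fix codes $\mathcal L=(L_i)_{1\le i\le d}$ and an integer $s\ge0$. The *letters* of direction $i$ are the elements of
$$X_i=\{(w,T)\colon w\in L_i,\ T\subset[d]\setminus\{i\},\ |T|\le s\}.\tag{6}$$
Letters of different directions are regarded as distinct. For a letter $u=(w,T)$, we call $T(u)=T$ its *tag*, and we put $\lambda(u)=\lambda(w)$ and $R_j(u)=R_j(w)$. Two letters are *separated* if their words are. Let $X=X_1\times\dots\times X_d$.

**Definition 10** (The sets $Q(u)$). For $u\in X_i$, let $Q(u)=Q_1(u)\times\dots\times Q_d(u)$, where $Q_i(u)=\{u\}$ and, for $j\ne i$, the side $Q_j(u)$ consists of the letters $v\in X_j$ such that

(a) $\lambda(v)\in R_j(u)$, and

(b) $u$ and $v$ are separated, or $(i,T(u))$ beats $(j,T(v))$.

Thus $Q(u)$ is either empty or a box contained in the slab $x_i=u$.

**Fact 11.** *If $u$ and $v$ are distinct letters, then $Q(u)\cap Q(v)=\emptyset$.*

*Proof.* Let $u\in X_i$ and $v\in X_j$. If $i=j$, then the two sets lie in different slabs of $\mathcal H_i$. So suppose $i\ne j$.

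If $u$ and $v$ are separated, take $t\notin\{i,j\}$ with $R_t(u)\cap R_t(v)=\emptyset$. By (a), the sides $Q_t(u)$ and $Q_t(v)$ are disjoint.

Now suppose that they are not separated. By Fact 9(i) and symmetry, we may assume that $(j,T(v))$ does not beat $(i,T(u))$. Then $u\notin Q_i(v)$ by (b), whereas $Q_i(u)=\{u\}$. ∎

### 4.2 Separated families of codes

By Fact 9(ii), a tag can deal with any $s$ opponents. The word has to take care of all the others.

**Definition 12** (Separated families). The family $\mathcal L=(L_i)_{1\le i\le d}$ is *$s$-separated* if, for every $i$ and every choice of words $w_j\in L_j$ ($j\ne i$), there is $w\in L_i$ such that

(S1) $\lambda(w_j)\in R_j(w)$ for every $j\ne i$, and

(S2) $w$ is separated from $w_j$ for all but at most $s$ indices $j\neq i$.

**Remark 13.** Let each $L_i$ consist of one word, which has the empty label and permits everything. This family is trivially $(d-1)$-separated, and with $s=d-1$ we have $|X_i|=2^{d-1}$. Lemma 16 below then yields an overlay with at most $d2^{d-1}$ boxes, so $C_d\le d2^{d-1}$ by (2). This is still exponential. To do better, we need $s=o(d)$, with codes of size $2^{o(d)}$.

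We use the following standard lemma, which goes back to Erdős (1963).

**Lemma 14.** *Let $g\ge2$. Every tournament on at most $g$ vertices has a set $D$ of at most $\lceil\log g\rceil$ vertices such that each vertex outside $D$ is beaten by a vertex of $D$.*

*Proof.* A tournament on $m\geq1$ vertices has a vertex that beats at least $(m-1)/2$ others. Put this vertex in $D$, and delete it together with the vertices that it beats. Fewer than $m/2$ vertices remain. After at most $\lceil\log g\rceil$ such steps, none remain. ∎

Here is the idea of the construction. We divide the coordinates into groups of size at most $g$. A word records a label for every member of its own group, and its own label has to beat all the others in this record. Consequently, if the label of one word actually loses to the label of another, then the record of the loser is wrong at the coordinate of the winner. By Lemma 14, inspecting $\ell$ coordinates of a group exposes an error in all but $\ell$ of its records. A short random fingerprint of each inspected label detects most of these errors. This is the usual hashing argument (Carter and Wegman, 1979).

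From now on, $g$, $\ell$ and $q$ are as in (1), and
$$s=g+q(\ell+1),\qquad N=\big|\{F\subset[d]\colon|F|\le s\}\big|.\tag{7}$$

**Lemma 15** (Small separated codes). *There is an $s$-separated family $\mathcal L=(L_i)_{1\le i\le d}$ such that, for every $i$, the words of $L_i$ have at most $2^g$ different labels and*
$$|L_i|\le2^{g^2+\ell g+\ell s}N.\tag{8}$$

*Proof.* Divide $[d]$ into $q$ *groups* of at most $g$ elements each, and let $\Gamma(i)$ be the group that contains $i$. We identify a subset of a group with its characteristic vector in $\mathbb F_2^g$. For this, we list the group in increasing order and pad with zeros if necessary. Distinct subsets of the same group have distinct vectors.

*The codes.* Let $L_i$ be the set of all tuples $w$ made up of the following data:

1. a set $A_j\subset\Gamma(i)$ for each $j\in\Gamma(i)$, such that $(i,A_i)$ beats $(j,A_j)$ for every $j\in\Gamma(i)\setminus\{i\}$;
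2. an $\ell\times g$ matrix $H$ over $\mathbb F_2$;
3. a set $F\subset[d]\setminus\Gamma(i)$ with $|F|\le s$, and a vector $h_j\in\mathbb F_2^\ell$ for each $j\in F$.

The set $L_i$ is non-empty by Fact 9(ii). We put $\lambda(w)=A_i$ and, for $j\ne i$,
$$R_j(w)=\begin{cases}\{A_j\}&\text{if }j\in\Gamma(i),\\[2pt] \{A\subset\Gamma(j)\colon HA=h_j\}&\text{if }j\in F,\\[2pt] \{A\colon A\subset\Gamma(j)\}&\text{otherwise.}\end{cases}\tag{9}$$
The labels in $L_i$ are subsets of $\Gamma(i)$, so there are at most $2^g$ of them. The three items can be chosen in at most $2^{g^2}$, $2^{\ell g}$ and $2^{\ell s}N$ ways, respectively. This proves (8).

*The separation property.* Fix $i$ and words $w_j\in L_j$ ($j\ne i$), and write $a_j=\lambda(w_j)$. We construct the word $w\in L_i$ required by Definition 12.

For item 1, let $A_j=a_j$ for $j\in\Gamma(i)\setminus\{i\}$. By Fact 9(ii), we can choose $A_i\subset\Gamma(i)$ so that $(i,A_i)$ beats all these pairs $(j,A_j)$.

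Next we choose $F$. On each group $\Gamma\ne\Gamma(i)$, define a tournament in which $t$ beats $j$ if $(t,a_t)$ beats $(j,a_j)$. This is a tournament by Fact 9(i). Apply Lemma 14 to each of these tournaments, and let $F$ be the union of the sets obtained. Then $|F|\le q\ell\le s$.

Let $Z=[d]\setminus(F\cup\Gamma(i))$. For each $j\in Z$, fix $t(j)\in F\cap\Gamma(j)$ such that
$$(t(j),a_{t(j)})\ \text{ beats }\ (j,a_j).\tag{10}$$
Note that $t(j)\notin\{i,j\}$. Since $t(j)$ belongs to the group of $j$, the word $w_j$ permits exactly one label at $t(j)$, say
$$R_{t(j)}(w_j)=\{b_j\},\qquad b_j\subset\Gamma(j).$$
The condition in item 1, applied to $w_j$, says that $(j,a_j)$ beats $(t(j),b_j)$. Comparing this with (10) and using Fact 9(i), we find that
$$b_j\ne a_{t(j)}\qquad\text{for every }j\in Z.\tag{11}$$

Now choose the matrix $H$ uniformly at random, and call $j\in Z$ *bad* if $Hb_j=Ha_{t(j)}$. By (11), the vector $b_j-a_{t(j)}$ is non-zero, so its image under $H$ is uniformly distributed in $\mathbb F_2^\ell$. Hence $j$ is bad with probability $2^{-\ell}\le1/g$. The expected number of bad indices is at most $d/g\le q$, and we fix a matrix $H$ with at most $q$ bad indices. Finally, put $h_t=Ha_t$ for each $t\in F$. This completes the definition of $w$.

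Property (S1) is immediate from (9). For (S2), suppose that $j\in Z$ is not bad. Then $Hb_j\ne h_{t(j)}$, and therefore
$$R_{t(j)}(w)\cap R_{t(j)}(w_j)=\emptyset.$$
As $t(j)\notin\{i,j\}$, the words $w$ and $w_j$ are separated. Every remaining index lies in $\Gamma(i)$, lies in $F$, or is bad. There are at most $g+q\ell+q=s$ such indices. ∎

### 4.3 The overlay $\mathcal U$ in Lemma 4

Given $\mathcal L$ and $s$, let $\mathcal U_i$ be the family of the non-empty sets $Q(u)$ with $u\in X_i$. Let $\mathcal U=\mathcal U_1\cup\dots\cup\mathcal U_d$.

**Lemma 16.** *Let $s\geq0$ be any integer and let $\mathcal L$ be an $s$-separated family. Suppose that, for every $i$, the words of $L_i$ have at most $2^g$ different labels and $|X_i|\le m$. Then*

*(i) $\mathcal U$ is an overlay with at most $dm$ boxes, and*

*(ii) $r(\mathcal U)\le2^{(g+3)d}\,dm$.*

*Proof.* (i) By Fact 11, $\mathcal U$ is a packing. It has at most one box for each letter, and each box of $\mathcal U_i$ lies in a slab of $\mathcal H_i$.

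Consider an $i$-line, given by letters $x_j\in X_j$ ($j\ne i$). Apply Definition 12 to the words of these letters to obtain $w\in L_i$. Let $S$ be the set of indices $j\ne i$ for which $w$ is not separated from the word of $x_j$. By (S2), we have $|S|\le s$. By Fact 9(ii), there is $T\subset S$ such that $(i,T)$ beats $(j,T(x_j))$ for every $j\in S$.

Then $u=(w,T)$ belongs to $X_i$. For every $j\ne i$, the letter $x_j$ satisfies condition (a) of Definition 10 by (S1), and condition (b) by the choice of $T$. Hence the point of the line with $i$th coordinate $u$ lies in $Q(u)$.

(ii) We divide $X$ into boxes in four stages. Every division is made according to the value of a function of a single coordinate, so all the pieces are boxes. Empty pieces are discarded.

*Stage 1.* Divide $X$ according to the labels $a_j=\lambda(x_j)$, $j\in[d]$. This gives at most $2^{gd}$ pieces.

*Stage 2.* Within a piece, the labels $a_j$ are fixed. Call $u\in X_i$ *truthful* if $a_j\in R_j(u)$ for every $j\ne i$. Divide the piece according to the set
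$$J=\{i\in[d]\colon x_i\text{ is truthful}\}.$$
This gives at most $2^d$ smaller pieces.

Suppose that a point $x$ of such a piece lies in $Q(u)$, where $u\in X_i$. Then $x_i=u$, and $i\in J$ by Definition 10(a). For $j\in J\setminus\{i\}$, the letters $x_i$ and $x_j$ are not separated, since both permit $a_t$ at every $t\notin\{i,j\}$. So Definition 10(b) gives
$$(i,T(x_i))\ \text{ beats }\ (j,T(x_j))\qquad\text{for every }j\in J\setminus\{i\}.\tag{12}$$
In particular, a piece with $J=\emptyset$ is disjoint from $\bigcup\mathcal U$, and we leave it as it is.

*Stage 3.* If $J\ne\emptyset$, run a knockout contest among the pairs $(j,T(x_j))$ with $j\in J$. The least element of $J$ is the first champion. The other elements challenge the current champion in increasing order, and the winner of each match is the new champion.

The result of a match between $i$ and $j$ is determined by the bits $[j\in T(x_i)]$ and $[i\in T(x_j)]$, and we divide the current piece according to these two bits. Altogether, this stage divides a piece into at most $4^d$ smaller ones. On each of them the final champion $i^*$ is constant. Any index $i\in J$ that satisfies (12) equals $i^*$.

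*Stage 4.* Divide each piece from Stage 3 according to the letter $u=x_{i^*}$. This gives at most $m$ smaller pieces. If $P$ is one of them, then $Q(u)$ is the only member of $\mathcal U$ that can meet $P$. Hence the uncovered part of $P$ is $P\setminus Q(u)$. This set splits into at most $d$ boxes, according to the least $j$ with $x_j\notin Q_j(u)$.

We have partitioned $X\setminus\bigcup\mathcal U$ into at most $2^{gd}\cdot2^d\cdot4^d\cdot m\cdot d$ boxes, as required. ∎

It remains to count the letters.

*Proof of Lemma 4.* Let $s$ and $N$ be as in (7), and let $\mathcal L$ be the family given by Lemma 15. We have
$$N\le g^s\sum_{t=0}^d\binom dt g^{-t}=g^s\Big(1+\frac1g\Big)^d\le2^{\ell s}e^{d/g}\le2^{\ell s+2q}.$$
By (6), $|X_i|\le|L_i|\,N$. Using (8), (7) and $1\le\ell\le g$, we obtain
$$\log|X_i|\le g^2+\ell g+3\ell s+4q=g^2+4\ell g+q\,(3\ell^2+3\ell+4)\le5g^2+10q\ell^2.$$
Thus $|X_i|\le M$ for every $i$. Lemma 16, applied with $m=M$, shows that $\mathcal U$ has the properties stated in Lemma 4. ∎

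## 5 Concluding remarks

Theorem 5 and Proposition 6 give
$$\Omega(\sqrt d)\le\log C_d\le O\big(d^{2/3}\log^{4/3}d\big),$$
and the same bounds hold for $\log(p^*(d,k)/k)$, uniformly in $k$. Our exponent $2/3$ comes from balancing two costs. A word spends $g^2$ bits on its own group and about $\log^2g$ bits on each of the $d/g$ others. We do not know whether this can be improved.

Our theorem gives nothing new about partitions when $k$ is fixed, because the residue then dominates in (2). In particular, it does not decide whether $p(d,3)=(2+o(1))^d$.

Finally, a bound such as ours cannot be obtained by repeatedly cutting boxes in two. Suppose that a $k$-piercing partition arises in this way, and that the first cut divides $X_j$. Fix $x_j$ on the side of the cut that contains at most half of the boxes. The section is a $k$-piercing partition of the same kind in dimension $d-1$, so by induction there are at least $2^{d-1}k$ boxes. Separated codes escape this argument because different pairs of boxes are kept apart by different coordinates.

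## References

E. Ackerman and R. Pinchasi. On partitions of two-dimensional discrete boxes. *Discrete Math.* 343, 2020.

N. Alon, T. Bohman, R. Holzman, and D. J. Kleitman. On partitions of discrete boxes. *Discrete Math.* 257:255–258, 2002.

M. Bucić, B. Lidický, J. Long, and A. Z. Wagner. Partition problems in high dimensional boxes. *J. Combin. Theory Ser. A* 166:315–336, 2019.

J. L. Carter and M. N. Wegman. Universal classes of hash functions. *J. Comput. System Sci.* 18:143–154, 1979.

P. Erdős. On a problem in graph theory. *Math. Gaz.* 47:220–223, 1963.

R. Holzman. On 2-colored graphs and partitions of boxes. *European J. Combin.* 79:214–221, 2019.

K. A. Kearnes and E. W. Kiss. Finite algebras of finite complexity. *Discrete Math.* 207:89–135, 1999.

Y. Kohayakawa, F. K. Miyazawa, and Y. Wakabayashi. A tight lower bound for the online bounded space hypercube bin packing problem. *Discrete Math. Theor. Comput. Sci.* 23(3), #7, 2021.

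I. Leader, L. Milićević, and T. S. Tan. Decomposing the complete $r$-graph. *J. Combin. Theory Ser. A* 154:21–31, 2018.
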